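\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[mathscr]{euscript}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\C}{\mathscr{C}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\Pk}{\mathscr{P}_k}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\map}{\mathrm{map}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Vect}{\mathrm{Vect}}
\newcommand{\NR}{\mathrm{NR}}
\newcommand{\Acc}{\textup{(Acc)}}
\DeclareMathOperator*{\colim}{colim}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
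\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\title{Left Exact Localizations and Vop\v{e}nka's Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lurie asked whether the accessibility condition in the definition of an $\infty$-topos is redundant, as it is for ordinary toposes. We determine the exact strength of this statement: every left exact localization of an $\infty$-category of presheaves is accessible if and only if Vop\v{e}nka's principle holds. The equivalence needs no assumption on the existence or non-existence of large cardinals.

We then give two applications. Vop\v{e}nka's principle is equivalent to the accessibility of all Bousfield localizations of derived categories of rings. It is also equivalent to a Giraud theorem, which recognizes $\infty$-toposes by the representability of their target fibration without assuming presentability.
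\end{abstract}

\maketitle

\section{Introduction}

\subsection{From Representability to Topos Theory}
A Grothendieck topos has two classical descriptions. It is a left exact localization of a category of presheaves. It is also a locally small cocomplete category with a generating set that is an \emph{elementary topos}, a condition which asks for certain functors to be representable. Neither description mentions local presentability. That is a consequence of either one.

Both descriptions have $\infty$-categorical counterparts. For the second, the subobject functor is replaced by the target fibration. Rasekh \cite{Ras} developed a theory of Cartesian fibrations represented by complete Segal objects, and one of his stated aims was to base higher topos theory on the representability of the target fibration (see also \cite{RasEl}). For the first, Lurie defines an $\infty$-topos to be an \emph{accessible} left exact localization of an $\infty$-category of presheaves. Directly after the definition he raises the question whether accessibility is automatic \cite[Remark 6.1.0.5]{HTT}.

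The two problems are related. The characterizations of $\infty$-toposes by Giraud's axioms, by descent and by object classifiers \cite[Section 6.1]{HTT} all assume presentability. We would like to know whether exactness and representability imply it, as they do for ordinary categories.

\subsection{From Topos Theory to Vop\v{e}nka's Principle}
\emph{Vop\v{e}nka's principle} says that there is no proper class of graphs whose only homomorphisms are the identities \cite[Chapter 6]{AR}. It is a very strong large cardinal axiom, which implies for example that there is a proper class of extendible cardinals \cite[Section 24]{Kan}. We prove that it is exactly what both problems ask for.

\begin{maintheorem}
The following are equivalent.
\begin{enumerate}
\item Vop\v{e}nka's principle holds.
\item Every left exact localization of the $\infty$-category of presheaves on a small $\infty$-category is accessible.
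\item Every left exact localization of an $\infty$-topos that inverts only $\infty$-connective maps is accessible.
\item For every ring $R$, every exact localization of the derived $\infty$-category $D(R)$ is accessible.
\item Let $\E$ be a locally small, complete, cocomplete and locally Cartesian closed $\infty$-category with a subobject classifier and enough complete Segal universes. If $\E$ receives a dense functor from a small $\infty$-category, then $\E$ is an $\infty$-topos.
\end{enumerate}
\end{maintheorem}

This combines Theorems \ref{the:main}, \ref{the:rings} and \ref{the:giraud}. Complete Segal universes are the representable full subfibrations of the target fibration (Definition \ref{def:universe}). If, as in \cite{HTT}, ``small'' refers to a fixed inaccessible cardinal, then the theorem says that Lurie's question has a positive answer precisely when that cardinal is a Vop\v{e}nka cardinal.

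That (1) implies the other statements follows from known results. Our contribution is the converse. The counterexample we build from a failure of (1) depends on the set theory, and we make no claim about the localizations of a fixed $\infty$-topos such as parametrized spectra.

\subsection{From Localizations to Ultrafilters}
By passing to parametrized objects, it suffices to find a non-accessible exact localization of a stable $\infty$-category. We want to obtain one by killing a proper class of objects $Z_\alpha$, one for each ordinal. This takes three ingredients.
\begin{enumerate}
\item \textbf{Existence of the reflector.} Killing a proper class of objects need not give a localization. In Section \ref{sec:annihilate} we find a general way to construct objects that have no maps to a prescribed set of objects. Tensoring with these ensures that the localization of each object stabilizes.
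\item \textbf{Failure of accessibility.} Each $Z_\alpha$ has to survive the killing of its predecessors. In Section \ref{sec:thin} we reduce this to a uniform bound on the supports of elements in localized direct sums. In Section \ref{sec:limits} we derive such bounds from suitable ultrafilters.
\item \textbf{Existence of the ultrafilters.} We cannot assume that these ultrafilters exist, so in Section \ref{sec:main} we extract them from the accessibility hypothesis itself. We use that hypothesis three times. The first use gives non-regular ultrafilters, the second improves them to indecomposable ones, and the third gives Vop\v{e}nka's principle.
\end{enumerate}

\subsection{Relation to Other Work}
Reflective subcategories of locally presentable categories under Vop\v{e}nka's principle are treated by Ad\'amek and Rosick\'y \cite{AR}. The homotopical version of the positive result is due to Rosick\'y and Tholen \cite{RT} and to Casacuberta and Chorny \cite{CC}. See also \cite{CGR} for triangulated categories and \cite{LM} for $\infty$-categories. Casacuberta, Scevenels and Smith \cite{CSS} constructed a non-accessible localization of spaces when there are no measurable cardinals, and Christensen \cite{Chr} extended their construction to homotopy type theory. These constructions do not provide left exact localizations.

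Several of our arguments have earlier models. The passage from stable $\infty$-categories to $\infty$-toposes is due to Biedermann, Rezk, Joyal and Hoyois \cite{Hoy}. Reduced powers are used in \cite{CSS}. Lemma \ref{lem:squarezero} is a relative of the vanishing of composites of phantom maps \cite{CS}. The objects $Q_n$ of Section \ref{sec:thin} were suggested by the summation criterion for pure injectivity \cite{JL}, and the use of infinitely many successive cardinals by work of Chen and Holt on the cohomology of large locally finite groups (see \cite{Hol}). Large cardinals and partition properties are used to control derived limits in \cite{BLH,BBMT}. The sets in Corollary \ref{cor:ascent} are a form of the ascent paths of set theory. Finally, the universal extensions in Proposition \ref{prop:third} are a transfinite form of Ringel's simplification \cite{Rin}.

\section{Localizations, Linearization and Ultrafilters}\label{sec:background}
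In this section we fix conventions and collect the results we rely on. We work in von Neumann--Bernays--G\"odel set theory with global choice. The reader may instead fix a Grothendieck universe and call its elements sets and its subsets classes.

Throughout, $k$ is the field with two elements and $\Vect$ is the category of $k$-vector spaces. We write $\map(X,Y)$ for the mapping spectrum in a stable $\infty$-category, and regard it as an object of $D(k)$ in the $k$-linear case.

\subsection{Localizations}\label{subsec:loc}
\begin{enumerate}
\item A \emph{localization} of $\K$ is a reflective full subcategory $\D$ closed under equivalences. It is \emph{left exact} if the reflector preserves finite limits. For stable $\K$ we say \emph{exact}, and this holds if and only if $\D$ is closed under suspension.
\item Let $\K$ be presentable. A localization $\D$ is \emph{accessible} if it satisfies the following equivalent conditions \cite[5.5.1.2, 5.5.4.2, 5.5.4.15]{HTT}: it is presentable; it is closed under $\kappa$-filtered colimits for some regular $\kappa$; it consists of the local objects for a set of maps.
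\item If $\K$ is presentable and stable, its accessible exact localizations are therefore the subcategories
\[S^\perp=\{N : \map(X,N)=0 \text{ for all } X\in S\},\]
where $S$ is a set of objects.
\item Under Vop\v{e}nka's principle every localization of a presentable $\infty$-category is accessible. Indeed, by \cite[Lemma 1.3]{CC}, the class of maps homotopy orthogonal to any class of objects in a combinatorial simplicial model category then has the same local objects as a set of maps. Every presentable $\infty$-category has such a model \cite[A.3.7.6]{HTT}.
\end{enumerate}

For an essentially small category $\B$ let $\Pk(\B)=\mathrm{Fun}(\B^{op},D(k))$. We will derive Vop\v{e}nka's principle from the following statement.
\begin{center}
\Acc\quad For every small category $\B$, every exact localization of $\Pk(\B)$ is accessible.
\end{center}

\subsection{Parametrized Objects}\label{subsec:param}
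For a stable $\infty$-category $\K$, let $T(\K)$ be the total $\infty$-category of the Cartesian fibration over spaces classified by $X\mapsto\mathrm{Fun}(X,\K)$. An object is a pair $(X,E)$ of a \emph{base} $X$ and a family of \emph{fibers} $E_x\in\K$. For presentable $\K$, Hoyois proves the following \cite[Corollary 5, Example 7 and the concluding discussion]{Hoy}.
\begin{enumerate}
\item $T(\K)$ is an $\infty$-topos, and the projection to spaces has both adjoints.
\item The functor $E\mapsto(*,E)$ is fully faithful and preserves filtered colimits.
\item The hypercomplete objects of $T(\K)$ are those whose fibers are zero.
\end{enumerate}

\begin{lemma}\label{lem:param}
Let $\D$ be an exact localization of a presentable stable $\infty$-category $\K$. Then $T(\D)$ is a left exact localization of $T(\K)$ that inverts only $\infty$-connective maps. If it is accessible, then so is $\D$.
\end{lemma}

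\begin{proof}
Let $L$ be the reflector onto $\D$. A map $(X,E)\to(X',E')$ consists of maps $f\colon X\to X'$ and $E\to f^*E'$, so $(X,E)\mapsto(X,LE)$ is a reflector onto $T(\D)$. The limit of a finite diagram $(X_i,E_i)$ is $(\lim X_i,\lim p_i^*E_i)$, where the $p_i$ are the projections, so this reflector is left exact. Since $T(\D)$ contains the hypercomplete objects, only $\infty$-connective maps are inverted. Finally, if $T(\D)$ is closed under $\kappa$-filtered colimits, then so is $\D$, by (2).
\end{proof}

\subsection{Linearization}\label{subsec:lin}
Fix a set of relation symbols of non-zero, possibly infinite, arities, and an uncountable regular cardinal $\kappa$. Homomorphisms of structures are maps that preserve the relations, and coproducts are disjoint unions. Let $\B$ be the category of structures with fewer than $\kappa$ elements. A structure $G$ of any size defines a presheaf of vector spaces
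\[F(G)=k[\Hom(-,G)]\in\Pk(\B).\]
Let $J(G)$ be the $\kappa$-directed poset of induced substructures of $G$ with fewer than $\kappa$ elements. Then $F(G)=\colim_{b\in J(G)}F(b)$, so $\map(F(G),X)$ is the homotopy limit of the $X(b)$. If $X$ is \emph{coconnective}, meaning that $\pi_jX=0$ for $j>0$, we get a natural first quadrant spectral sequence
\begin{equation}\label{eq:ss}
{\lim_{b\in J(G)}}^{\!p}\ \pi_{-q}X(b)\ \Longrightarrow\ \pi_{-p-q}\,\map(F(G),X).
\end{equation}

\begin{lemma}\label{lem:limzero}
For an inverse system of sets $T$ over an $\aleph_1$-directed poset, $k[\lim T]\to\lim k[T]$ is bijective.
\end{lemma}

\begin{proof}
Finitely many distinct elements of $\lim T$ are distinct in some $T_j$, which gives injectivity. An element of $\lim k[T]$ is a family of finite subsets $x_j\subseteq T_j$. Their size is monotone in $j$, hence bounded by $\aleph_1$-directedness. Above an index where the size is maximal the transition maps restrict to bijections between the $x_j$, which gives surjectivity.
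\end{proof}

\subsection{Ultrafilters}\label{subsec:ultra}
All filters are proper.
\begin{enumerate}
\item An ultrafilter $\U$ on a set $I$ is \emph{$(\sigma,\nu)$-regular} if there is a family $(A_\xi)_{\xi<\nu}$ of members of $\U$ such that each $i\in I$ lies in $A_\xi$ for fewer than $\sigma$ indices $\xi$.
\item Let $\tau$ be regular. Then $\U$ fails to be $(\tau,\tau)$-regular if and only if every function $f\colon I\to\tau$ is bounded on a member of $\U$. To pass between the two conditions, use $A_\xi=\{i: f(i)\geq\xi\}$ and $f(i)=\sup\{\xi: i\in A_\xi\}$. Such an ultrafilter is called \emph{$\tau$-indecomposable}.
\item We write $\NR(\kappa;\sigma,\nu)$ for the statement that every $\kappa$-complete filter, on any set, extends to an ultrafilter that is not $(\sigma,\nu)$-regular. It remains true when $\kappa$ or $\nu$ is increased.
\item The \emph{cones} $J_{\geq j}$ of a $\kappa$-directed poset $J$ generate a $\kappa$-complete filter.
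\end{enumerate}

\section{Localizing at a Proper Class}\label{sec:annihilate}
In this section we find conditions under which a proper class of objects can be killed. The basic observation is that it suffices to choose each new object orthogonal to all the localizations computed so far.

\begin{lemma}\label{lem:class}
Let $\K$ be presentable and stable, let $S$ be a set of objects, and let $N_0\in S^\perp$. For each ordinal $\alpha$ let $\Z_\alpha$ be a class of objects such that for every set $\N\subseteq S^\perp$ there is $Z\in\Z_\alpha$ with $\N\subseteq\{Z\}^\perp$. Then we can choose $Z_\alpha\in\Z_\alpha$ such that, with
\[\K_\alpha=(S\cup\{Z_\beta:\beta<\alpha\})^\perp,\qquad \K_\infty=\bigcap_\alpha\K_\alpha,\]
the subcategory $\K_\infty$ is an exact localization containing $N_0$. If it is accessible, then $\K_\infty=\K_\alpha$ for some $\alpha$.
\end{lemma}

\begin{proof}
Enumerate the objects of $\K$ as $X_\alpha$, with $X_0=N_0$. Suppose $Z_\beta$ has been chosen for $\beta<\alpha$, so that the reflectors $L_\beta$ onto $\K_\beta$ are defined for $\beta\leq\alpha$. Choose $Z_\alpha\in\Z_\alpha$ with $\map(Z_\alpha,L_\beta X_\beta)=0$ for all $\beta\leq\alpha$.

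Then $L_\beta X_\beta$ is right orthogonal to $Z_\alpha$ for $\alpha<\beta$ by definition, and for $\alpha\geq\beta$ by our choice. So it lies in $\K_\infty\subseteq\K_\beta$ and is a reflection of $X_\beta$ into $\K_\infty$. In particular $N_0\in\K_\infty$. Clearly $\K_\infty$ is closed under suspension.

Suppose $\K_\infty=(S')^\perp$ for a set $S'\subseteq\{X_\beta:\beta\leq\alpha\}$. Each $X_\beta\in S'$ has $L_\beta X_\beta=0$, so it is left orthogonal to $\K_\beta\supseteq\K_\alpha$. Hence $\K_\alpha\subseteq\K_\infty$.
\end{proof}

To use this lemma we need a supply of objects that have no maps to a given set of objects. We will build them as infinite tensor products.

Let $\C$ be a presentably symmetric monoidal stable $\infty$-category, with unit $\one$ and internal mapping objects $[X,N]$. A \emph{pointed object} is an object $W$ with a map $\one\to W$. For a sequence of pointed objects we put
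\[W_{<n}=W_0\otimes\dots\otimes W_{n-1},\qquad \bigotimes_nW_n=\colim_nW_{<n}.\]
Note that if $R$ is a commutative algebra, pointed by its unit, then pointed maps $W_n\to R$ can be multiplied to give a pointed map $\bigotimes_nW_n\to R$.

\begin{definition}
Let $\N$ be a set of objects of $\C$. A pointed object $W$ \emph{imitates} a pointed object $Q$ \emph{on $\N$} if every map $\one\to N$ with $N\in\N$ that extends over $W$ also extends over $Q$. A class $\W$ of pointed objects \emph{imitates} $Q$ if for every set $\N$ some member of $\W$ imitates $Q$ on $\N$. We call $\W$ \emph{multiplicative} if it is closed under finite tensor products and tensor products of sequences.
\end{definition}

\begin{lemma}\label{lem:imitate}
The pointed objects imitated by a multiplicative class $\W$ are closed under finite tensor products and under countable coproducts in $\C_{\one/}$.
\end{lemma}

\begin{proof}
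Let $\W$ imitate $Q$ and $Q'$, and fix $\N$. Choose $W\in\W$ imitating $Q$ on $\{[Q',N]:N\in\N\}$. Then choose $W'\in\W$ imitating $Q'$ on $\{[W,N]:N\in\N\}$. Suppose $e\colon\one\to N$ extends over $W\otimes W'$. By adjunction and the choice of $W'$ it extends over $W\otimes Q'$. By adjunction and the choice of $W$ it then extends over $Q\otimes Q'$.

Next let $W_n$ imitate $Q_n$ on $\N$. A map $\one\to N$ that extends over $\bigotimes_nW_n$ extends over each $W_n$, hence over each $Q_n$, and hence over their coproduct under $\one$.
\end{proof}

Now fix a sequence of pointed objects $Q_n$ and put
\[P_n=Q_{<n},\qquad P_\infty=\bigotimes_nQ_n,\qquad \C_0=\{N:[P_\infty,N]=0\}.\]
Lemma \ref{lem:imitate} does not allow us to imitate $P_\infty$, because the extensions over the different $P_n$ need not be compatible. It only gives us the coproduct $H$ of the $P_n$ in $\C_{\one/}$. The next lemma shows that two copies of $H$ are enough.

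\begin{lemma}\label{lem:squarezero}
If $N\in\C_0$, then every map $H\otimes H\to N$ restricts to zero on $\one$.
\end{lemma}

\begin{proof}
Let $A_{m,n}=\pi_0\map(P_m\otimes P_n,N)$. Define commuting endomorphisms $s,t$ of $\prod_{m,n}A_{m,n}$ by letting $(sx)_{m,n}$ be the restriction of $x_{m+1,n}$ and $(tx)_{m,n}$ the restriction of $x_{m,n+1}$. Since $\map(P_\infty\otimes P_n,N)=0$, the Milnor sequence shows that $1-s$ is bijective on $\prod_mA_{m,n}$ for each $n$. In the same way $1-t$ is bijective on $\prod_nA_{m,n}$ for each $m$.

A map $H\otimes H\to N$ gives elements $x_{m,n}\in A_{m,n}$ such that $x_{m,n}$ restricts to $x_{0,n}$ and to $x_{m,0}$. We must show that $x_{0,0}=0$. Put $d=(1-s)(1-t)x$. Then $d_{m,n}$ restricts to zero both in $A_{0,n}$ and in $A_{m,0}$. Write $d=d'+d''$, where $d'$ is concentrated on $m\leq n$ and $d''$ on $m>n$.

The $(0,n)$-component of $(1-s)^{-1}d'$ is the finite sum of the restrictions of $d_{0,n},\dots,d_{n,n}$, so it is zero for every $n$. As $(1-t)^{-1}$ acts separately for each $m$, the $(0,0)$-component of $(1-t)^{-1}(1-s)^{-1}d'$ vanishes. Exchanging the roles of $s$ and $t$ gives the same for $d''$. The sum of these two components is $x_{0,0}$.
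\end{proof}

\begin{theorem}\label{the:annihilate}
Let $\W$ be a multiplicative class that imitates every $Q_n$. Then for every set $\N\subseteq\C_0$ there is $Z\in\W$ with $\map(Z,N)=0$ for all $N\in\N$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:imitate}, $\W$ imitates $H\otimes H$. Recursively choose $W_n\in\W$ imitating $H\otimes H$ on the set of all shifts of the objects $[W_{<n},N]$, for $N\in\N$. These objects lie in $\C_0$. So by Lemma \ref{lem:squarezero} the restriction
\[\map(W_{<n}\otimes W_n,N)\to\map(W_{<n},N)\]
is zero on all homotopy groups. By the Milnor sequence, $Z=\bigotimes_nW_n$ has the required property.
\end{proof}

\section{Thin Hypergraphs and Non-Accessible Localizations}\label{sec:thin}
Theorem \ref{the:annihilate} is only useful if the objects it produces do not already vanish in $\C_0$. In this section we construct a setting where they survive, and deduce a criterion for the failure of \Acc.

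Fix an infinite cardinal $\sigma$. Put $\theta_0=\sigma^+$, $\theta_{n+1}=\theta_n^+$ and $\theta=\sup_n\theta_n$.

\begin{definition}
A \emph{hypergraph} is a set $Y$ of vertices together with a set $E_n(Y)\subseteq Y^{\theta_n}$ of \emph{$n$-edges} for each $n<\omega$. It is \emph{thin} if all fibers of every $n$-edge $\theta_n\to Y$ have size less than $\theta_n$.
\end{definition}

Let $\A$ be the category of hypergraphs with at most $\theta$ vertices, and let $\C=\Pk(\A)$. We give $\C$ the Day convolution product induced by disjoint union. In the notation of Subsection \ref{subsec:lin}, for $a,a'\in\A$ we have
\[\one=F(\emptyset),\qquad F(a)\otimes F(a')=F(a\sqcup a'),\qquad [F(a),N]=N(a\sqcup-).\]
Every object of $\A$ is naturally a commutative algebra for the coproduct. Taking filtered colimits, $F(Y)$ is naturally a commutative algebra for every hypergraph $Y$. Its unit is the non-zero element of $F(Y)(\emptyset)=k$.

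Let $v$ be the hypergraph with one vertex and no edges. Let $e_n$ have vertex set $\theta_n$ and a single edge, the identity. Define $Q_n$ as the pushout of
\[F(v)\longleftarrow\bigoplus_{\xi<\theta_n}F(v)\longrightarrow F(e_n),\]
where the first map is the fold map and the second is given by the vertices. We point it by $\one\to F(v)\to Q_n$. A map $Q_n\to N$ gives elements
\begin{equation}\label{eq:pair}
x\in\pi_0N(v),\quad y\in\pi_0N(e_n)\qquad\text{with}\qquad \partial_\xi y=x\ \text{ for all }\xi<\theta_n,
\end{equation}
where $\partial_\xi$ is restriction to the vertex $\xi$. Conversely, every such pair comes from a map $Q_n\to N$. We define $P_n$, $P_\infty$ and $\C_0$ from these objects as in Section \ref{sec:annihilate}. Thus $\C_0=\{P_\infty\otimes F(a):a\in\A\}^\perp$.

\begin{lemma}\label{lem:thinimitate}
Let $\W_{\mathrm{thin}}$ be the class of pointed objects that admit a pointed map to $F(Y)$ for some thin $Y$. Then $\W_{\mathrm{thin}}$ is multiplicative and imitates every $Q_n$.
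\end{lemma}

\begin{proof}
Disjoint unions of thin hypergraphs are thin, and pointed maps $W_n\to F(Y_n)$ can be multiplied in $F(\coprod_nY_n)$. So the class is multiplicative.

Given $\N$ and $n$, choose a regular $\nu>\theta_n$ with $\nu>|\pi_0N(v)|$ for all $N\in\N$. Let $Y$ have vertex set $\nu$, all injections $\theta_n\to\nu$ as $n$-edges, and no other edges. A map $F(Y)\to N$ assigns an element of $\pi_0N(v)$ to each vertex. Some $\theta_n$ vertices receive the same element $x$. An edge enumerating them provides $y$ as in \eqref{eq:pair}. So $F(Y)$ imitates $Q_n$ on $\N$.
\end{proof}

We next want to show that $F(Y)\in\C_0$ for thin $Y$. Later we will have to localize the values of $F(Y)$, so we need this to remain true after applying a functor to them. The right condition on that functor is a bound on supports.

\begin{definition}
Let $\tau$ be an infinite regular cardinal. An element $x$ of a module over the ring $k^S$ is \emph{supported on} $U\subseteq S$ if $1_Ux=x$, where $1_U$ is the characteristic function. The module is \emph{$\tau$-narrow} if each element is supported on a set of size less than $\tau$.

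An additive functor $\Gamma\colon\Vect\to\Vect$ is \emph{$\tau$-narrow} if the $k^S$-module $\Gamma(k[S])$ is $\tau$-narrow for every set $S$. An additive functor $\Phi$ from $\Vect$ to $D(k)$, or to $\Pk(\B)$, is \emph{$\tau$-narrow} if all the functors $\pi_j\Phi(-)$, respectively $\pi_j\Phi(-)(b)$, are $\tau$-narrow.
\end{definition}

The $\tau$-narrow modules are closed under submodules, quotients, extensions, colimits, and products with fewer than $\tau$ factors. If $\Gamma$ is $\tau$-narrow, then so is $\Gamma(-\otimes k[S'])$, since a support in $S\times S'$ can be projected to $S$.

\begin{proposition}\label{prop:local}
Let $\Phi\colon\Vect\to D(k)$ be additive and $\theta_0$-narrow, and let $Y$ be thin. Then $N=\Phi\circ F(Y)$ lies in $\C_0$. In particular $F(Y)\in\C_0$.
\end{proposition}

\begin{proof}
Fix $a\in\A$ and $n<\omega$, and put $Z=P_n\otimes F(a)$. By the Milnor sequence it suffices to show that $\map(Z\otimes Q_n,N)\to\map(Z,N)$ is zero on each $\pi_j$.

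Consider the objects $X\in\C$ for which $V\mapsto\map(X,\Phi\circ(V\otimes F(Y)))$ is $\theta_n$-narrow. They include the representables, and they are closed under shifts, cofibers and sums of fewer than $\theta_n$ objects. Since $\theta_l<\theta_n$ for $l<n$, they include $Z$. So
\[\Gamma(V)=\pi_j\,\map\bigl(Z,\Phi\circ(V\otimes F(Y))\bigr)\]
is $\theta_n$-narrow. Moreover, $F(Y)(a'\sqcup-)=k[\Hom(a',Y)]\otimes F(Y)$, and hence
\[\pi_j\,\map(Z\otimes F(a'),N)=\Gamma(k[\Hom(a',Y)])\]
naturally in $a'\in\A$.

A class in $\pi_j\map(Z\otimes Q_n,N)$ therefore gives $x\in\Gamma(k[Y])$ and $y\in\Gamma(k[E_n(Y)])$ with $\Gamma(\partial_\xi)y=x$ for all $\xi<\theta_n$, where $\partial_\xi$ evaluates an edge at $\xi$. Let $x$ be supported on $U\subseteq Y$ and $y$ on $U'\subseteq E_n(Y)$, both of size less than $\theta_n$. As $Y$ is thin and $\theta_n$ is regular, there is $\xi$ with $t(\xi)\notin U$ for all $t\in U'$. Then
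\[x=\Gamma(1_U\circ\partial_\xi\circ1_{U'})\,y=0.\]
The point of $Q_n$ factors through $F(v)$, so the class restricts to zero on $Z$.
\end{proof}

We can now turn a chain of accessible localizations into a single non-accessible one, provided the chain is uniformly narrow.

\begin{theorem}\label{the:criterion}
Let $\B$ be a small category and let $M_\alpha\in\Pk(\B)$ be given for each ordinal $\alpha$. Let $L_\alpha$ be the reflector onto $\{M_\beta:\beta<\alpha\}^\perp$. Suppose there is an infinite regular cardinal $\tau$ such that for every $\alpha$
\begin{enumerate}
\item $L_\alpha M_\alpha\neq0$, and
\item the functor $V\mapsto L_\alpha(V\otimes M_\alpha)$ is $\tau$-narrow.
\end{enumerate}
Then \Acc\ fails.
\end{theorem}

\begin{proof}
Construct $\A$ and $\C$ with $\sigma=\tau$, and let $\K=\Pk(\A\times\B)$. For $Z\in\C$ and $M\in\Pk(\B)$ put $(Z\boxtimes M)(a,b)=Z(a)\otimes M(b)$. Then
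\begin{align*}
\map(Z\boxtimes M,N)&\simeq\map\bigl(M,\ b\mapsto\map(Z,N(-,b))\bigr)\\
&\simeq\map\bigl(Z,\ a\mapsto\map(M,N(a,-))\bigr).
\end{align*}
Let $S$ consist of the objects $(P_\infty\otimes F(a))\boxtimes k[\Hom(-,b)]$. Thus $N\in S^\perp$ if and only if $N(-,b)\in\C_0$ for all $b$. Put $\Z_\alpha=\{Z\boxtimes M_\alpha:Z\in\W_{\mathrm{thin}}\}$. By the first formula, Lemma \ref{lem:thinimitate} and Theorem \ref{the:annihilate}, these classes satisfy the hypothesis of Lemma \ref{lem:class}. We get objects $Z_\alpha\in\Z_\alpha$ and an exact localization $\K_\infty$. To see that it is not accessible, we show that $\K_\alpha\neq\K_{\alpha+1}$ for every $\alpha$.

Write $Z_\alpha=Z\boxtimes M_\alpha$ and choose a pointed map $Z\to F(Y)$ with $Y$ thin. Define $N\in\K$ by
\[N(a,-)=L_\alpha\bigl(F(Y)(a)\otimes M_\alpha\bigr).\]
By (2) and Proposition \ref{prop:local} we have $N\in S^\perp$. By the second formula we have $\map(Z_\beta,N)=0$ for $\beta<\alpha$. So $N\in\K_\alpha$. On the other hand, the composite
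\[\one\boxtimes M_\alpha\to Z_\alpha\to F(Y)\boxtimes M_\alpha\to N\]
is given at $a=\emptyset$ by the unit $M_\alpha\to L_\alpha M_\alpha$, which is non-zero by (1). So $N\notin\K_{\alpha+1}$.
\end{proof}

\section{Ultrafilters and Derived Limits}\label{sec:limits}
We will apply Theorem \ref{the:criterion} to objects of the form $F(G)$. By \eqref{eq:ss}, this requires control over derived limits along highly directed posets. In this section we obtain it from ultrafilters.

Let $J$ be a directed poset and let $\U$ be an ultrafilter on $J$ containing the cones. For an inverse system $M$ of vector spaces over $J$, let $M^*$ be the system of ultrapowers $M_j^*=(M_j)^J/\U$. The diagonal embeds $M$ in $M^*$.

\begin{lemma}\label{lem:efface}
For $n\geq1$ the map $\lim^nM\to\lim^nM^*$ is zero.
\end{lemma}

\begin{proof}
Derived limits are computed by the complex with terms $\prod_{j_0\leq\dots\leq j_n}M_{j_0}$. For an $n$-cocycle $c$, let $h(j_0,\dots,j_{n-1})\in M^*_{j_0}$ be the class of the function $i\mapsto c(j_0,\dots,j_{n-1},i)$, which is defined on a cone. The cocycle identity at $(j_0,\dots,j_n,i)$ says that $dh$ is the image of $c$.
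\end{proof}

Both of the following results come from this lemma by dimension shifting.

\begin{proposition}\label{prop:chains}
If $\U$ is $\tau$-indecomposable, then every $\lim^n$ over $J$ commutes with colimits of chains of length $\tau$.
\end{proposition}

\begin{proof}
Ultraproducts by $\U$ commute with such colimits, because the stage at which an element appears or becomes zero is a function $J\to\tau$, and so is bounded almost everywhere.

We claim that $\lim M$ is the kernel of the natural map
\[\prod_jM_j/\U\longrightarrow\prod_jM_j^*/\U,\qquad [m_j]_j\longmapsto\bigl[\,[\,m_j-m_i|_j\,]_i\,\bigr]_j.\]
It embeds in the kernel, since members of $\U$ are cofinal. Conversely, for an element of the kernel, the set $A$ of those $j$ with $m_i|_j=m_j$ for almost all $i$ belongs to $\U$. For $j\leq j'$ in $A$, a common choice of $i$ shows that $m_{j'}|_j=m_j$. So the $m_j$ with $j\in A$ define an element of $\lim M$. This proves the claim, and with it the case $n=0$.

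For $n\geq1$, Lemma \ref{lem:efface} identifies $\lim^nM$ with the cokernel of $\lim^{n-1}M^*\to\lim^{n-1}(M^*/M)$. The result follows by induction.
\end{proof}

\begin{proposition}\label{prop:support}
Let $\sigma_0\leq\dots\leq\sigma_n<\kappa$ be infinite regular cardinals such that $\NR(\kappa;\sigma_l,\sigma_{l+1})$ holds for $l<n$. Let $M$ be an inverse system of $\sigma_0$-narrow $k^S$-modules over a $\kappa$-directed poset $J$. Then $\lim^nM$ is $\sigma_n$-narrow.
\end{proposition}

\begin{proof}
Call a subset of $S$ \emph{short} if it has size less than $\sigma_0$. We use induction on $n$.

Let $n=0$, and suppose that $m\in\lim M$ has no short support. We can then choose indices $j_\xi$ and an increasing chain of short sets $U_\xi$, for $\xi<\sigma_0$, such that $m_{j_\xi}$ is supported on $U_{\xi+1}$ but not on $U_\xi$. Let $j$ be an upper bound of the $j_\xi$ and let $U$ be a short support of $m_j$. By regularity there is $\xi$ with $U\cap U_{\xi+1}\subseteq U_\xi$. But $m_{j_\xi}$ is supported on $U\cap U_{\xi+1}$, a contradiction.

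Let $n\geq1$. Choose $\U$ on $J$ containing the cones that is not $(\sigma_0,\sigma_1)$-regular. Let $M'$ be the quotient of $M^*$ by the subsystem of elements that are killed by $1_U$ for every short $U$. Since $M$ is $\sigma_0$-narrow, $M\to M'$ is injective.

We claim that $M'$ is $\sigma_1$-narrow. Let $x=[m_i]_i\in M_j^*$, with $m_i$ supported on the short set $U_i$. Take a maximal family of pairwise disjoint short sets $U$ such that $A_U=\{i:U\cap U_i\neq\emptyset\}$ belongs to $\U$. Each $i$ lies in $A_U$ for fewer than $\sigma_0$ members $U$ of the family. Hence the family, and so its union $U_\infty$, has size less than $\sigma_1$. By maximality, for every short $U$ the set $U\setminus U_\infty$ is disjoint from almost all $U_i$. Thus $1_U(1-1_{U_\infty})x=0$, and the image of $x$ in $M'$ is supported on $U_\infty$. This proves the claim.

By Lemma \ref{lem:efface}, the $k^S$-linear map $\lim^{n-1}(M'/M)\to\lim^nM$ is surjective. Its source is $\sigma_n$-narrow by induction, applied to $\sigma_1\leq\dots\leq\sigma_n$.
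\end{proof}

\begin{corollary}\label{cor:ascent}
Keep these assumptions on the cardinals, with $\sigma_0=\aleph_0$. Let $T$ be an inverse system of sets over a $\kappa$-directed poset $J$ with $\lim^nk[T]\neq0$. Then there are subsets $S_j\subseteq T_j$ of size less than $\sigma_n$ with the following property: whenever $j_1,\dots,j_r\leq j$, some element of $T_j$ restricts into each of $S_{j_1},\dots,S_{j_r}$.
\end{corollary}

\begin{proof}
Fix a non-zero $x\in\lim^nk[T]$. By cofinality, restricting to a cone does not change derived limits. Over $J_{\geq j}$ the system $k[T]$ consists of $\aleph_0$-narrow $k^{T_j}$-modules. By Proposition \ref{prop:support}, $x$ is supported on some $S_j\subseteq T_j$ of size less than $\sigma_n$. If $j_1,\dots,j_r\leq j$, then $x$ is supported on the preimage in $T_j$ of each $S_{j_l}$, and hence on the intersection of these preimages. That intersection is non-empty because $x\neq0$.
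\end{proof}

\section{From Accessibility to Vop\v{e}nka's Principle}\label{sec:main}
In this section we prove that \Acc\ implies Vop\v{e}nka's principle. We begin with no ultrafilters at our disposal, and get the first ones from a failure of imitation.

\begin{proposition}\label{prop:first}
Assume \Acc. Then for every infinite cardinal $\sigma$ there are $\kappa$ and $\nu$ such that $\NR(\kappa;\sigma,\nu)$ holds.
\end{proposition}

\begin{proof}
We use the notation of Section \ref{sec:thin} for this $\sigma$. Let $Y_0$ be the thin hypergraph with vertex set $\theta$ whose $n$-edges are all the maps $\theta_n\to\theta$ with fibers of size less than $\theta_n$. Then $N_0=F(Y_0)$ lies in $\C_0$ by Proposition \ref{prop:local}. For a filter $\F$ on a set $I$ consider the reduced power
\[R(\F)=\colim_{A\in\F}\ \prod_AN_0 .\]
This is a commutative algebra in $\C$ with non-zero unit. Its value at $a$ is the vector space $N_0(a)^I/\F$.

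For uncountable regular $\kappa$, let $\W_\kappa$ be the class of pointed objects that admit a pointed map to $R(\F)$ for some $\kappa$-complete $\F$. This class is multiplicative. Indeed, given $\kappa$-complete filters $\F_l$ on $I_l$ for $l<\omega$, the sets $\prod_lA_l$ with $A_l\in\F_l$ generate a $\kappa$-complete filter $\F$ on $\prod_lI_l$, and each $R(\F_l)$ has a pointed map to the algebra $R(\F)$.

Suppose that every $\W_\kappa$ imitates every $Q_n$. By Theorem \ref{the:annihilate} we can apply Lemma \ref{lem:class} with $S^\perp=\C_0$ and $\Z_\alpha=\W_{\aleph_{\alpha+1}}$. We get an exact localization $\K_\infty$ of $\C$ containing $N_0$. It is closed under products and, by \Acc, under $\kappa$-filtered colimits for some $\kappa$. So it contains $R(\F)$ for every $\kappa$-complete $\F$. But for large $\alpha$ the object $Z_\alpha$ has a non-zero map to such an $R(\F)$, which is a contradiction.

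Hence there are $\kappa$, $n$ and a set $\N$ such that no member of $\W_\kappa$ imitates $Q_n$ on $\N$. Choose a regular $\nu>\theta_n$ with $\nu>|\pi_0N(v)|^{\theta_n}$ for all $N\in\N$. We prove $\NR(\kappa;\sigma,\nu)$.

Let $\F$ be a $\kappa$-complete filter on $I$. There are $N\in\N$ and $m\colon R(\F)\to N$ whose restriction to $\one$ does not extend over $Q_n$. For $A\subseteq I$ we have $1_A\in k^I/\F=R(\F)(\emptyset)$. Let $\mu(A)$ be the class of $m(1_A)$ in
\[\operatorname{coker}\bigl(\pi_0\map(Q_n,N)\to\pi_0N(\emptyset)\bigr).\]
Then $\mu$ is finitely additive, it vanishes on sets whose complement lies in $\F$, and $\mu(I)\neq0$. The sets on all of whose subsets $\mu$ vanishes form a proper ideal. Let $\U$ be an ultrafilter disjoint from this ideal. It extends $\F$.

Suppose that $\U$ is $(\sigma,\nu)$-regular. After shrinking the sets in a witnessing family, we have sets $A_\xi$ for $\xi<\nu$ with $\mu(A_\xi)\neq0$, such that each $i$ lies in $A_\xi$ for fewer than $\sigma$ indices. For a vertex $u<\theta_n$ put
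\[m(A,u)=m(1_A\cdot[u])\in\pi_0N(v).\]
By the choice of $\nu$, we can pass to a subfamily $(A_\xi)_{\xi<\theta_n}$ with $m(A_\xi,u)=m(A_0,u)$ for all $\xi,u<\theta_n$.

For $i\in I$ define $t_i\colon\theta_n\to\theta_n$ by $t_i(\xi)=0$ if $i\in A_\xi$, and $t_i(\xi)=\xi$ otherwise. Its fibers have size at most $\sigma$, so it is an $n$-edge of $Y_0$. Let $y\in R(\F)(e_n)$ be the class of
\[i\longmapsto[t_i]-[\id]+1_{A_0}(i)\,[\id].\]
Then $\partial_\xi y=1_{A_\xi}\cdot([0]-[\xi])+1_{A_0}\cdot[\xi]$, and therefore
\[\partial_\xi\,m(y)=m(A_\xi,0)-m(A_\xi,\xi)+m(A_0,\xi)=m(A_0,0)\]
for every $\xi$. By \eqref{eq:pair} we get a map $Q_n\to N$ whose restriction to $\one$ is $m(1_{A_0})$. This contradicts $\mu(A_0)\neq0$.
\end{proof}

With these ultrafilters, the bound in Proposition \ref{prop:support} grows each time we apply it. A localization involves infinitely many applications, so we need a bound that stays fixed. We get it by using \Acc\ again, on a sequence of objects for which no localization has to be computed.

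\begin{proposition}\label{prop:second}
Assume \Acc. Then there are infinite regular cardinals $\tau<\kappa$ such that $\NR(\kappa;\tau,\tau)$ holds.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:first} we can find regular cardinals $\aleph_0=\sigma_0<\sigma_1<\cdots$ and, putting $\tau=(\sup_n\sigma_n)^+$, a regular $\lambda>\tau$ such that $\NR(\lambda;\sigma_n,\sigma_{n+1})$ holds for all $n$. Suppose that $\NR(\kappa;\tau,\tau)$ fails for every $\kappa$.

Take one relation symbol for each subset $r\subseteq\tau^m$, where $1\leq m<\omega$. A filter $\F$ on $I$ defines a structure $G(\F)$. Its elements are the functions $I\to\tau$, and $r(f_1,\dots,f_m)$ holds if $(f_1(i),\dots,f_m(i))\in r$ for all $i$ in some member of $\F$. Recursively choose filters $\F_\alpha$ on sets $I_\alpha$, and put $G_\alpha=G(\F_\alpha)$, such that
\begin{itemize}
\item $\F_\alpha$ extends to no $\tau$-indecomposable ultrafilter, and
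\item $\F_\alpha$ is closed under intersections of size $2^\tau+|G_\beta|$ for every $\beta<\alpha$.
\end{itemize}
Let $\B$ be the category of structures with fewer than $\lambda$ elements, and put $M_\alpha=F(G_\alpha)\in\Pk(\B)$. We claim that
\begin{equation}\label{eq:vanish}
\map(M_\beta,k[S]\otimes M_\alpha)=0\qquad\text{for all }\beta<\alpha\text{ and all sets }S.
\end{equation}

If not, then by \eqref{eq:ss} we can apply Corollary \ref{cor:ascent} to the system $b\mapsto S\times\Hom(b,G_\alpha)$ over $J(G_\beta)$. Looking at singletons and finite sets, we get for each $f\in G_\beta$ a set $S_f\subseteq G_\alpha$ of size less than $\tau$, and for each finite $b\subseteq G_\beta$ a homomorphism $h_b\colon b\to G_\alpha$ with $h_b(f)\in S_f$ for all $f\in b$. By the completeness of $\F_\alpha$ there is a single point $p\in I_\alpha$ such that
\[\bigl(h_b(f_1)(p),\dots,h_b(f_m)(p)\bigr)\in r\]
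whenever $b$ is finite and $r(f_1,\dots,f_m)$ holds in $b$. Put $S'_f=\{g(p):g\in S_f\}$. This is a bounded subset of $\tau$.

For $f_1,\dots,f_m\in G_\beta$, the set $\bigcap_lf_l^{-1}(S'_{f_l})$ meets every member of $\F_\beta$. Otherwise the relation $r=\tau^m\setminus\prod_lS'_{f_l}$ would hold of $(f_1,\dots,f_m)$, contradicting the choice of $p$ for $b=\{f_1,\dots,f_m\}$. So $\F_\beta$ extends to an ultrafilter containing all the sets $f^{-1}(S'_f)$. That ultrafilter is $\tau$-indecomposable, contrary to the choice of $\F_\beta$. This proves \eqref{eq:vanish}.

By \eqref{eq:vanish} we have $L_\alpha(V\otimes M_\alpha)=V\otimes M_\alpha$ for all $V$. This functor is $\aleph_0$-narrow, and $M_\alpha\neq0$. So Theorem \ref{the:criterion} contradicts \Acc.
\end{proof}

We can now treat a rigid class of graphs. We have no reason to expect the analogue of \eqref{eq:vanish} here, since rigidity only controls $\pi_0$ of the mapping spectra. Instead we kill the remaining homotopy groups. The indecomposable ultrafilters ensure that this process stops after $\tau$ steps, which is too soon for new homomorphisms to appear.

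\begin{proposition}\label{prop:third}
\Acc\ implies Vop\v{e}nka's principle.
\end{proposition}

\begin{proof}
Take $\tau<\kappa$ as in Proposition \ref{prop:second}. Suppose there are graphs $G_\alpha$, one for each ordinal, whose only homomorphisms are the identities. Let $\B$ be the category of graphs with fewer than $\kappa$ vertices, and put $M_\alpha=F(G_\alpha)\in\Pk(\B)$. We verify the hypotheses of Theorem \ref{the:criterion}. Fix $\alpha$.

Lemma \ref{lem:limzero}, applied to the systems $b\mapsto\coprod_\beta S_\beta\times\Hom(b,G_\beta)$ over $J(G_\gamma)$, shows that for all vector spaces $V_\beta=k[S_\beta]$ and all $\gamma\leq\alpha$ the canonical map
\begin{equation}\label{eq:rigid}
V_\gamma\longrightarrow\Hom\Bigl(M_\gamma,\bigoplus_{\beta\leq\alpha}V_\beta\otimes M_\beta\Bigr)
\end{equation}
is bijective.

Define additive functors $X_i\colon\Vect\to\Pk(\B)$ for $i\leq\tau$ as follows. Put $X_0(V)=V\otimes M_\alpha$ and take colimits at limit ordinals. At successors use the cofiber sequence of the evaluation map,
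\[W_i=\bigoplus_{\beta<\alpha}\map(M_\beta,X_i)\otimes M_\beta\longrightarrow X_i\longrightarrow X_{i+1}.\]
For $\gamma<\alpha$ the map $\map(M_\gamma,W_i)\to\map(M_\gamma,X_i)$ has a canonical section. Hence
\begin{equation}\label{eq:zero}
\map(M_\gamma,X_i)\to\map(M_\gamma,X_{i+1})\quad\text{is zero on homotopy groups.}
\end{equation}
We prove the following by induction on $i\leq\tau$.
\begin{enumerate}
\item[(a)] The values of $X_i$ are coconnective, and $\pi_0X_l\to\pi_0X_i$ is injective for $l\leq i$.
\item[(b)] $\pi_0\map(M_\gamma,X_i)=0$ for $\gamma<\alpha$.
\item[(c)] $X_i$ is $\tau$-narrow.
\end{enumerate}
For $i=0$, (a) and (c) are clear and (b) follows from \eqref{eq:rigid}.

Assume the three statements for $i$. By (a) and (b), the homotopy groups of $\map(M_\beta,X_i)$, and hence those of $W_i$, lie in degrees at most $-1$. This gives (a) for $i+1$. It also gives an exact sequence
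\[0\to\pi_0\map(M_\gamma,X_{i+1})\to\Hom(M_\gamma,\pi_{-1}W_i)\to\pi_{-1}\map(M_\gamma,X_i).\]
The canonical section of the last map is bijective by \eqref{eq:rigid}, which gives (b). By \eqref{eq:ss} and Proposition \ref{prop:support}, with all $\sigma_l$ equal to $\tau$, the functors $\map(M_\beta,X_i)$ are $\tau$-narrow. So $W_i$ and $X_{i+1}$ are $\tau$-narrow, which is (c).

Now let $i\leq\tau$ be a limit. Statements (a) and (c) pass to the colimit. By \eqref{eq:ss}, an element of $\pi_0\map(M_\gamma,X_i)$ is a compatible family of elements $x_b\in\bigcup_{l<i}\pi_0X_l(b)$, for $b\in J(G_\gamma)$. Suppose that for every $l<i$ there is $b_l$ with $x_{b_l}\notin\pi_0X_l(b_l)$. Since $i<\kappa$, the $b_l$ have an upper bound $b$, and then $x_b$ lies in no $\pi_0X_l(b)$, which is absurd. So the whole family lies in one $\pi_0X_l$, and it vanishes by (b) for $l$. This completes the induction.

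Each $J(G_\gamma)$ carries a $\tau$-indecomposable ultrafilter containing the cones. By Proposition \ref{prop:chains} and \eqref{eq:ss}, we therefore have $\map(M_\gamma,X_\tau)=\colim_{i<\tau}\map(M_\gamma,X_i)$. For $\gamma<\alpha$ this vanishes by \eqref{eq:zero}. As the cofiber of $X_0\to X_\tau$ is built from the $M_\beta$ with $\beta<\alpha$ by shifts and colimits, we conclude that
\[X_\tau(V)=L_\alpha(V\otimes M_\alpha).\]
This functor is $\tau$-narrow by (c), and $L_\alpha M_\alpha\neq0$ by (a). So Theorem \ref{the:criterion} contradicts \Acc.
\end{proof}

\begin{theorem}\label{the:main}
The following are equivalent.
\begin{enumerate}
\item Vop\v{e}nka's principle holds.
\item Every left exact localization of the $\infty$-category of presheaves on a small $\infty$-category is accessible.
\item Every left exact localization of an $\infty$-topos that inverts only $\infty$-connective maps is accessible.
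\item \Acc\ holds.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) $\Rightarrow$ (2) is Subsection \ref{subsec:loc}(4).

(2) $\Rightarrow$ (3) A left exact localization of an $\infty$-topos is also a left exact localization of an $\infty$-category of presheaves, so it is presentable.

(3) $\Rightarrow$ (4) is Lemma \ref{lem:param}.

(4) $\Rightarrow$ (1) is Proposition \ref{prop:third}.
\end{proof}

\section{Two Applications: Rings and Universes}
We end with two consequences of Theorem \ref{the:main}. The first is algebraic. The second returns to the representability of the target fibration.

\subsection{Bousfield Localizations of Derived Categories}
An exact localization of a presentable stable $\infty$-category is accessible precisely when its kernel is generated by a set of objects. Derived categories of rings already detect whether this always happens.

\begin{theorem}\label{the:rings}
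Vop\v{e}nka's principle holds if and only if for every ring $R$ every exact localization of $D(R)$ is accessible.
\end{theorem}

\begin{proof}
One direction is Subsection \ref{subsec:loc}(4). For the other, by Theorem \ref{the:main} it suffices to show that every $\Pk(\B)$ is an exact localization of some $D(R)$. Let $R$ be the category algebra of $\B$ over $k$ with a unit adjoined, and let $\epsilon_b\in R$ be the identity of $b$. The right modules $\epsilon_bR$ are finitely generated projective, and $\Hom_R(\epsilon_bR,\epsilon_{b'}R)=k[\Hom(b,b')]$. So they define a fully faithful functor $\Pk(\B)\to D(R)$ preserving colimits and compact objects. Its right adjoint preserves colimits and therefore has a further right adjoint, which is again fully faithful.
\end{proof}

\subsection{Representing the Target Fibration}
For size reasons the target fibration of a non-trivial $\infty$-topos is not representable. What we can ask is that it be exhausted by representable pieces.

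\begin{definition}\label{def:universe}
Let $\E$ be an $\infty$-category with finite limits. A \emph{complete Segal universe} is a pullback-stable class of morphisms such that the full subfibration of the target fibration that it spans is represented by a complete Segal object in the sense of \cite{Ras}. We say that $\E$ has \emph{enough} complete Segal universes if every set of morphisms is contained in one.
\end{definition}

In contrast with \cite{RasEl}, we impose no closure conditions on universes, as these require inaccessible cardinals even for spaces. We will use the following result of Rasekh \cite[Lemma 5.2, Theorem 5.3]{Ras}: a Cartesian fibration over an $\infty$-category with finite limits is represented by a complete Segal object if and only if its right fibrations of objects and of morphisms are representable.

\begin{proposition}\label{prop:universes}
Let $\D$ be any exact localization of a presentable stable $\infty$-category $\K$. Then $T(\D)$ is locally small, complete, cocomplete and locally Cartesian closed. It receives a dense functor from a small $\infty$-category, and it has a subobject classifier and enough complete Segal universes.
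\end{proposition}

\begin{proof}
By Lemma \ref{lem:param}, $T(\D)$ is a localization of an $\infty$-category of presheaves. This gives local smallness, limits, colimits and the dense functor. The maps inverted by a left exact reflector are stable under pullback, so $T(\D)$ is closed in $T(\K)$ under dependent products. The subobject classifier of $T(\K)$ is truncated, hence hypercomplete. So it lies in $T(\D)$ and classifies subobjects there.

It remains to construct universes. Coproducts in $T(\K)$ are disjoint unions of families, so $T(\D)$ is closed under them, and it suffices to treat a single map $p\colon X\to Y$ in $T(\D)$. In $T(\K)$ it is classified by a map from $Y$ to an object classifier \cite[6.1.6.8]{HTT}. Let $U$ be the image of this map, and let $q\colon\widetilde U\to U$ be the restriction of the universal family.

We claim that $q$ lies in $T(\D)$. The object $Y\times_UY$ is the object of equivalences between the two pullbacks of $p$ to $Y\times Y$. It is built from $p$ by finite limits and dependent products, so it lies in $T(\D)$. Let $y$ be a point of the base of $Y$, with image $u$ in the base of $U$. Then $Y_y$ and $Y_y\times_{U_u}Y_y$ lie in $\D$. Since $\D$ is a stable subcategory, $U_u\in\D$. The effective epimorphism $Y\to U$ is surjective on components of the bases, so $U\in T(\D)$. The same argument, applied to $X=Y\times_U\widetilde U$ and the effective epimorphism $X\to\widetilde U$, shows that $\widetilde U\in T(\D)$.

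Now consider the full subfibration of the target fibration of $T(\D)$ spanned by the pullbacks of $q$. It contains $p$. Its right fibration of objects is represented by $U$. Its right fibration of morphisms is represented by the internal mapping object from $\widetilde U\times U$ to $U\times\widetilde U$ over $U\times U$. By Rasekh's theorem it is represented by a complete Segal object.
\end{proof}

\begin{theorem}\label{the:giraud}
Vop\v{e}nka's principle holds if and only if every $\infty$-category with the properties listed in Proposition \ref{prop:universes} is an $\infty$-topos.
\end{theorem}

\begin{proof}
If Vop\v{e}nka's principle fails, Theorem \ref{the:main} gives a non-accessible exact localization $\D$ of some $\Pk(\B)$. Then $T(\D)$ has all the listed properties, but it is not presentable by Lemma \ref{lem:param}.

Conversely, assume Vop\v{e}nka's principle and let $\E$ have these properties. As $\E$ is locally small and cocomplete, the dense functor exhibits it as a localization of an $\infty$-category of presheaves. So $\E$ is presentable by Subsection \ref{subsec:loc}(4). Its colimits are universal because it is locally Cartesian closed. Each complete Segal universe has a classifying object and is therefore a local class \cite[6.1.6.3]{HTT}. Every small diagram of morphisms lies in one universe, so the class of all morphisms is local. Hence $\E$ satisfies descent and is an $\infty$-topos \cite[6.1.3.9, 6.1.0.6]{HTT}.
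\end{proof}

\end{document}
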